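\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\GL}{\mathrm{GL}}
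\newcommand{\Frob}{\mathrm{Frob}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}
\title[Families at many primes]{Hilbert modular forms in families at many primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that Hilbert modular forms which make up Hida families at a positive proportion of all primes have complex multiplication. More generally, we classify the sequences of pure compatible systems, of any rank and over any number field, with the analogous property.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our main result about Hilbert modular forms is as follows.

\begin{introthm}\label{thmA}
Let $F$ be a totally real field, $\frn\subset\cO_F$ a non-zero ideal, $E\subset\bC$ a number field, and $\cK$ an infinite arithmetic progression of integers $k\ge2$. For each $k\in\cK$, let $\cF_k$ be a set of cuspidal Hilbert newforms of parallel weight $k$ and level dividing $\frn$, stable under $\Aut(\bC/E)$. Suppose that the sets $\cF_k$ are the fibres of Hida families at $p$, for every $p$ in a set of primes of positive upper density. Then every form in every $\cF_k$ has CM.
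\end{introthm}

The hypothesis is spelled out in Definition \ref{def_hida}. The simplest case is that of a single form $f_k$ in each weight, with coefficients in $E$. In general the coefficient field is allowed to vary with the weight. The theta series attached to the powers of a Hecke character do form Hida families at a positive proportion of primes, so the CM forms cannot be excluded.

\subsection*{Changing the weight and changing the prime}
The proofs of symmetric power functoriality by Newton and Thorne \cite{NT21,NT22} move from one eigenform to another in two ways. One is to fix a prime $p$, and follow a congruence or a $p$-adic family. The other is to fix the eigenform, and use its compatible system of Galois representations to pass to a different prime. The two moves are made in alternation. As is pointed out in \cite[\S5]{NT22}, the first changes the coefficient field in a way that is not understood.

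One may ask whether the two moves can be made at once. That is, can one change the prime for a whole family, so as to obtain a deformation in the weight which is global in nature? One construction of this kind is known. Given a compatible system $\cW$ over a finite extension $L/F$ and an algebraic Hecke character $\chi$ of $L$, the systems
\begin{equation}\label{eq_example}
\Ind_{G_L}^{G_F}(\cW\otimes\chi^k)\qquad(k=0,1,2,\dots)
\end{equation}
vary $p$-adically in $k$ at almost every prime which splits in the coefficient field. Twists of this type underlie Harris's tensor product trick \cite{Har09,BLGGT}. We will show that there are essentially no other examples.

\subsection*{The results of \cite{Hid11,Hid14}}
The closest earlier work is that of Hida, who studies the Hecke fields of the classical members of one ordinary family. He shows that they grow, for a non-CM family, when the weight is fixed and the power of $p$ in the level increases. He conjectures that they also grow in the `vertical' direction, where the level is fixed and the weight increases. Two ideas from these papers guide us here: that Weil numbers which vary analytically should be monomials, and that monomial Frobenius eigenvalues should force CM. Stubley \cite{Stu21} uses related ideas to study forms of weight one, and Conti \cite{Con24} gives a characterization of CM families of infinite slope. All of these results concern a single prime.

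We work in the vertical direction, where the roots of unity on which Hida's argument depends are absent. When each $\cF_k$ has one element, Theorem \ref{thmA} gives the conclusion of his vertical conjecture, under the extra assumption that families exist at many primes.

\subsection*{The general theorem}
Let now $F$ be any number field, and let $(\cR_k)_{k\ge0}$ be a sequence of pure compatible systems of fixed rank over $F$. We write $r_{k,\iota}$ for the member of $\cR_k$ attached to an embedding $\iota:\Qbar\to\Qbar_l$. We say that the sequence is interpolated at $p$ if two conditions hold (Definition \ref{def_interpolated}). The Frobenius polynomials at places away from $p$ should satisfy Kummer's congruences in $k$. Those at places above $p$ should vary continuously in $k$, once their roots have been rescaled by suitable powers of $p$.

\begin{introthm}\label{thmB}
Let $(\cR_k)_{k\ge0}$ be a sequence of pure systems over a number field $F$, which is interpolated at every prime in a set of positive upper density. Then there are a finite extension $L/F$ and an integer $M\ge1$ with the following property. For each $\iota$ and each $0\le i<M$, there are representations $W_1,\dots,W_s$ of $G_L$, and characters $\chi_1,\dots,\chi_s$ of $G_L$ attached to algebraic Hecke characters, such that
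\[ r_{i+Mj,\iota}|_{G_L}\cong\bigoplus_{t=1}^s W_t\otimes\chi_t^{\,j}\qquad\text{for all }j\ge0. \]
\end{introthm}

No assumption of automorphy, self-duality or regularity is made, and there is no condition on residual representations. The sequences (\ref{eq_example}) satisfy the hypothesis (Example \ref{ex_converse}).

\subsection*{The method}
We first show that the Frobenius polynomial at a fixed place satisfies a linear recurrence in $k$. The congruences at $p$ make the Hankel determinant of size $N$ divisible by about $p^{N^2/(p-1)}$, and with enough primes this exceeds the archimedean bound. This is the classical method of Borel, Dwork, P\'olya and Bertrandias \cite[Ch.~5]{Ami75}. It is applied to congruence-preserving sequences in \cite{Del25}; see also \cite{DR21,OD20}.

At a place above one of the given primes, we then combine the recurrence with purity and with the continuity of the rescaled roots. The outcome is that the Frobenius eigenvalues move in geometric progressions. A positive proportion of Frobenius classes in $\bigoplus_{k<J}r_{k,\iota}$ therefore depend on a number of parameters which is independent of $J$. This bounds the semisimple rank of the joint monodromy group, and shows that only finitely many irreducible representations occur, up to twist. We feed this back to obtain geometric progressions at almost all places, and read off the classification from the weights of a maximal torus. The use of Frobenius eigenvalues to control algebraic monodromy groups goes back to Serre.

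\subsection*{What is not proved}
This paper falls short of the aim which prompted it, namely to go beyond \cite{NT22} on the problem of functoriality. It proves no new case of functoriality or reciprocity, and its results are of more modest scope than those of \cite{NT22}. They show that one natural strengthening of the method of congruences does not exist. We also do not prove Hida's vertical conjecture, and we do not know whether the condition at the places above $p$ can be dropped from Theorem \ref{thmB}.

\subsection{Plan of the paper}
In \S\ref{sec_lemmas} we collect facts about sequences. In \S\ref{sec_weil} we give two criteria for a recurrent sequence of Weil polynomials to have roots in geometric progression. The first criterion is used in \S\ref{sec_rank} to prove finiteness up to twist. The second is used in \S\ref{sec_end}, where we prove Theorems \ref{thmB} and \ref{thmA}.

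\subsection{Notation}
We write $\N=\{0,1,2,\dots\}$. A \emph{progression} is a subset $\{j_0+Nj'\mid j'\in\N\}$ of $\N$, with $N\ge1$. The restriction of a sequence to a progression is regarded as a sequence in $j'$. A \emph{geometric sequence} is one of the form $j\mapsto c\gamma^j$, with $c,\gamma\in\Qbar^\times$. A sequence of polynomials $P(j,X)$ \emph{has geometric roots} if $P(j,X)=\prod_t(X-c_t\gamma_t^j)$ for all $j$, for some $c_t,\gamma_t\in\Qbar^\times$.

We take $\Qbar\subset\bC$. If $p$ is a prime, then $v_p$ is the valuation on $\bC_p$ with $v_p(p)=1$. If $q$ is a power of $p$, a \emph{$q$-Weil number of weight $w\in\N$} is an algebraic integer $x$ whose complex conjugates all have absolute value $q^{w/2}$. Since $x\bar x=q^w$, it is a unit away from $p$.

If $F$ is a number field, then $G_F$ is its absolute Galois group. For a finite place $v$, we write $q_v$ for the size of the residue field and $\Frob_v$ for a geometric Frobenius element. Densities are natural densities. If $\cP$ is a set of primes of positive upper density, then $\sum_{p\in\cP}(\log p)/p$ diverges.

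\section{Some lemmas on sequences}\label{sec_lemmas}

This section contains no Galois representations. We discuss in turn Kummer's congruences, rings of exponential polynomials, and the $p$-adic growth of a sequence.

Let $\sigma$ be the shift operator, $(\sigma a)(k)=a(k+1)$. We say that a sequence $a$ with values in a ring $R$ \emph{satisfies Kummer's congruences at $p$} if, for every $m\ge0$, the sequence $(\sigma^{p-1}-1)^ma$ takes values in $p^mR$. The following standard lemma is the usual source of such congruences.

\begin{lemma}\label{lem_iwasawa}
Let $\cO$ be the ring of integers of a finite extension of $\Q_p$, let $g\in\cO[[T]]$, and let $u_0,u\in1+p\Z_p$. Put $b(j)=g(u_0u^j-1)$. Then $(\sigma-1)^mb$ takes values in $p^m\cO$.
\end{lemma}
\begin{proof}
If $g=(1+T)^s$ with $s\in\N$, then $(\sigma-1)^mb=(u^s-1)^mb$. The case of polynomials follows by linearity, and the general case by passing to the limit.
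\end{proof}

\begin{lemma}\label{lem_hankel}
Let $a:\N\to\Z$ satisfy $|a(k)|\le C^{k+1}$ for some $C>1$. Suppose that $a$ satisfies Kummer's congruences at each prime in a finite set $\cP_0$, where
\[ \sum_{p\in\cP_0}\frac{\log p}{p-1}>\log C. \]
Then the shifts of $a$ span a finite-dimensional $\Q$-vector space.
\end{lemma}
\begin{proof}
Let $H_N=\det(a(i+j))_{0\le i,j<N}$. By Kronecker's criterion \cite[Ch.~5]{Ami75}, the series $\sum a(k)x^k$ is a rational function if $H_N=0$ for all large $N$. It is therefore enough to prove this vanishing. Expanding the determinant gives $|H_N|\le N!\,C^{N^2}$.

Let $\phi:\Z[x]\to\Z$ be the linear map sending $x^k$ to $a(k)$, and let $p\in\cP_0$. The congruences say that $\phi$ sends the ideal generated by $(x^{p-1}-1)^m$ into $p^m\Z$. For $i\in\N$, put
\[ m_i=\lfloor i/(p-1)\rfloor,\qquad b_i=x^{i-(p-1)m_i}(x^{p-1}-1)^{m_i}. \]
Then $b_i$ is monic of degree $i$, so $H_N=\det(\phi(b_ib_j))$. The $(i,j)$ entry of this matrix is divisible by $p^{m_i+m_j}$. Hence
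\[ v_p(H_N)\ge2\sum_{i<N}m_i\ge\frac{N(N-1)}{p-1}-2N. \]
If $H_N\ne0$, it follows that $N^2\sum_{p\in\cP_0}(\log p)/(p-1)\le N^2\log C+O(N\log N)$. This is impossible when $N$ is large.
\end{proof}

Let $K$ be a number field and let $\Gamma\subset K^\times$ be a finitely generated torsion-free subgroup. We write $\cA=\cA(K,\Gamma)$ for the ring of sequences spanned over $K$ by the $j\mapsto j^e\gamma^j$ ($e\in\N$, $\gamma\in\Gamma$). Over any field of characteristic $0$, the sequences $j^e\gamma^j$ with $\gamma\neq0$ are linearly independent. This has three consequences, which we use freely.
\begin{itemize}
\item $\cA$ is a Laurent polynomial ring over $K[j]$. It is therefore a unique factorization domain.
\item The units of $\cA$ are the sequences $c\gamma^j$ with $c\in K^\times$ and $\gamma\in\Gamma$. Every geometric sequence which lies in $\cA$ is a unit.
\item Restriction to a progression of common difference $N$ is an isomorphism $\cA(K,\Gamma)\to\cA(K,\Gamma^N)$. Here we use that $\Gamma$ is torsion-free.
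\end{itemize}
The next lemma produces elements of such rings. What matters is that the modulus $l-1$ does not depend on the sequence.

\begin{lemma}\label{lem_nondegenerate}
Let $l$ be an odd prime. Let $a_1,\dots,a_r:\N\to\Z$ be sequences satisfying Kummer's congruences at $l$, whose shifts span a finite-dimensional space. Then there is a ring $\cA(K,\Gamma)$ containing all the sequences $j\mapsto a_t(i+(l-1)j)$, for $1\le t\le r$ and $0\le i<l-1$.
\end{lemma}
\begin{proof}
Let $V$ be the $\Q$-span of the shifts. For each $b\in V\otimes\Qbar_l$, the supremum of $|(\sigma^{l-1}-1)^mb|_l$ is $O(l^{-m})$. Taking $b$ to be an eigenvector, we find that every eigenvalue $\gamma\in\Qbar$ of $\sigma^{l-1}$ on $V$ satisfies $v_l(\iota\gamma-1)\ge1$, for any $\iota:\Qbar\to\Qbar_l$. The eigenvalues are thus non-zero, and generate a torsion-free group $\Gamma$. Each sequence in the statement satisfies a linear recurrence, valid for all $j\ge0$, whose characteristic roots lie in $\Gamma$. It therefore lies in $\cA(\Q(\Gamma),\Gamma)$.
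\end{proof}

Now fix a prime $p$. In the rest of this section, and in \S\ref{sec_weil}, $\iota$ denotes an embedding $\Qbar\to\Qbar_p$. Let $\cB$ be the ring of sequences $\N\to\bC_p$ which can be written as a finite sum
\[ j\mapsto\sum_{a\in\Z}f_a(j)p^{aj}, \]
where the $f_a:\Z_p\to\bC_p$ are continuous.

\begin{lemma}\label{lem_grading}
\begin{enumerate}
\item The functions $f_a$ are determined by the sequence. Thus $\cB$ is a graded ring, in which $f_a(j)p^{aj}$ has degree $a$.
\item Let $\cA=\cA(K,\Gamma)$. Every progression contains one on which $\iota\cA$ is a graded subring of $\cB$, for all $\iota$.
\item Let $e\in\cA$ be non-zero. Every progression contains one on which $v_p(\iota e(j))$ is an affine function of $j$, for all $\iota$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that the sum vanishes on $\N$, and let $a$ be the least index which appears. Given $z\in\Z_p$, choose integers $j\to\infty$ which converge $p$-adically to $z$. Then $f_a(j)=-\sum_{b>a}f_b(j)p^{(b-a)j}$ tends to $0$, so $f_a(z)=0$. The first part follows by induction.

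For the second part, note that only the finitely many restrictions $\iota|_K$ matter. If $N$ is sufficiently divisible, then for all $\gamma\in\Gamma$ and all $\iota$ we have $\iota\gamma^N=p^au$, with $a\in\Z$ and $v_p(u-1)>0$. The function $j'\mapsto u^{j'}$ extends continuously to $\Z_p$. On a progression of common difference $N$, the additive group $\iota\cA$ is therefore generated by homogeneous elements of $\cB$.

For the third part, we can treat the restrictions $\iota|_K$ one after another. Pass to a progression as in the second part. The restriction of $\iota e$ is non-zero; let $f_a(j')p^{aj'}$ be its lowest non-zero component. There is a ball in $\Z_p$ on which $v_p(f_a)$ is finite and constant. For all large integers $j'$ in this ball, the valuation of $\iota e$ is $v_p(f_a(j'))+aj'$.
\end{proof}

\begin{defn}\label{def_refined}
A sequence of polynomials $Q(j,X)\in\bC_p[X]$ has rate $a\in\Z$ if
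\[ Q(j,X)=X^d+\sum_{t=1}^df_t(j)p^{atj}X^{d-t}, \]
where the $f_t:\Z_p\to\bC_p$ are continuous and $f_d$ is nowhere zero. A sequence of polynomials is refined if it is a finite product of sequences, each of which has a rate.
\end{defn}

The name is borrowed from the refined families of \cite{BC09}, of which this is a weak version. We record three elementary properties. First, since $\Z_p$ is compact, the roots of a sequence of rate $a$ have valuation $aj+O(1)$. Second, a refined sequence remains refined on restriction to a progression. Third, suppose that $P$ has geometric roots. If $N$ is sufficiently divisible, then $\iota P$ is refined on every residue class modulo $N$, for all $\iota$. This is seen as in the proof of Lemma \ref{lem_grading}(2).

\section{Weil numbers in geometric progression}\label{sec_weil}

Purity alone does not force a recurrent sequence of polynomials to have geometric roots. For example, if $\alpha,\beta$ are $p$-Weil numbers of weight $1$, then the roots of
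\[ X^2-(\alpha^j+\bar\alpha^j+\beta^j+\bar\beta^j)X+p^{j+2} \]
are $p$-Weil numbers of weight $j+2$. In this section we give two further conditions, either of which is enough. Under the first, we show that the roots of an irreducible factor all grow at the same speed, at every place. We reduce the second condition to the first.

\begin{proposition}\label{prop_geometric}
Let $\cA=\cA(K,\Gamma)$, and let $P\in\cA[X]$ be a monic polynomial whose constant term lies in $\cA^\times$. Suppose that for each $j\in\N$, the roots of $P(j,X)$ are $p$-Weil numbers, all of the same weight. Suppose also that one of the following holds:
\begin{enumerate}
\item There is a progression on which $\iota P$ is refined for every $\iota:\Qbar\to\Qbar_p$.
\item There is a number field which contains some positive power of each root of each $P(j,X)$.
\end{enumerate}
Then $P$ has geometric roots.
\end{proposition}

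\begin{proof}[Proof in case (1)]
Shrink the progression so that it also satisfies Lemma \ref{lem_grading}(2), and call it $\Sigma$. Fix $\iota$, and use it to identify $\cA$, restricted to $\Sigma$, with a graded subring of $\cB$. A product of sequences of rate $a$ has rate $a$. We can therefore write $P=Q_1\cdots Q_r$ in $\cB[X]$, where $Q_h$ has rate $a_h$ and $a_1<\dots<a_r$.

We claim that each $Q_h$ lies in $\cA[X]$. Extend the grading to $\cB[X]$ by giving $X$ degree $a_1$. Then $Q_1$ is homogeneous, while for $h>1$ the lowest component of $Q_h$ is $X^{\deg Q_h}$. The lowest component of $P$ is thus $Q_1$ times a power of $X$. As $\cA[X]$ is a graded subring, it contains $Q_1$. Division by the monic polynomial $Q_1$ shows that $Q_2\cdots Q_r\in\cA[X]$, and the claim follows by induction.

Now let
\[ R=X^d+e_1X^{d-1}+\dots+e_d \]
be a monic irreducible factor of $P$ in the unique factorization domain $\cA[X]$. It suffices to show that $R$ has geometric roots. For each $\iota$, the polynomial $R$ divides one of the $Q_h$. Consequently the ratios of the roots of $\iota R(j,X)$ remain $p$-adically bounded as $j$ varies in $\Sigma$.

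The element $e_d$ divides a unit, so is a unit. For $1\le t\le d$, we can thus form
\[ z_t=e_t^{\,d}/e_d^{\,t}\in\cA. \]
The value $z_t(j)\in K$ is a fixed polynomial, with integer coefficients, in the ratios of the roots of $R(j,X)$. These ratios are units away from $p$, and all their complex conjugates have absolute value $1$. For $j\in\Sigma$, the numbers $z_t(j)$ are therefore integral away from $p$, and bounded at the places of $K$ above $p$ and $\infty$. Hence they lie in a finite set $Z\subset K$.

The element $\prod_{z\in Z}(z_t-z)$ of $\cA$ vanishes on $\Sigma$, so it is zero. Since $\cA$ is a domain, $z_t$ is constant. It follows that either $e_t=0$, or $e_t(j)=b_t\delta_t^j$ is a unit, with $\delta_t\in\Gamma$ and $\delta_t^d=\delta_d^t$.

As $\Gamma$ is torsion-free and $\Qbar^\times$ is divisible, the inclusion $\Gamma\to\Qbar^\times$ extends to a homomorphism $\Gamma\otimes\Q\to\Qbar^\times$. Let $\gamma$ be the image of $\delta_d\otimes(1/d)$. Then $\delta_t=\gamma^t$ whenever $e_t\neq0$. We conclude that
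\[ R(j,X)=\gamma^{dj}R(0,\gamma^{-j}X) \]
for all $j\in\N$, as required.
\end{proof}

\begin{proof}[Proof in case (2)]
Let $n=\deg P$. After enlarging $K$, we can assume that each root $x$ has a positive power in $K$. The conjugates of $x$ over $K$ then differ from $x$ by roots of unity. Thus $x^{[K(x):K]}/\Nm_{K(x)/K}(x)$ is a root of unity, lying in a field of degree at most $n[K:\Q]$. There is therefore a single integer $e\ge1$ such that $x^e\in K$ for all the roots $x$.

Let $\Omega$ be the group of $x\in\Qbar^\times$ such that $x^e\in K$, $x$ is a unit away from $p$, and all the complex conjugates of $x$ have the same absolute value. It is finitely generated and contains all the roots. Write $\Omega=\mu\times\Gamma'$, with $\mu$ finite and $\Gamma'$ free.

Choose embeddings $\iota_1,\dots,\iota_g$ inducing the places of $K$ above $p$, and put $\val(x)=(v_p(\iota_hx))_h\in\Q^g$. By Kronecker's theorem on roots of unity, the kernel of $\val$ on $\Omega$ is $\mu$. So $\val$ identifies $\Gamma'\otimes\Q$ with a subspace of $\Q^g$. Fix an extension of the inclusion $\Gamma'\to\Qbar^\times$ to a homomorphism $\Gamma'\otimes\Q\to\Qbar^\times$.

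By Lemma \ref{lem_grading}(3), there is a progression $\Sigma$ on which every non-zero coefficient of every $\iota_hP$ has affine valuation. Consideration of Newton polygons gives a finite set of pairs $(\mathbf a,\mathbf b)\in\Q^g\times\Q^g$ such that, for $j\in\Sigma$, each root $x$ of $P(j,X)$ satisfies
\[ \val(x)=\mathbf b+j\mathbf a \]
for one of these pairs. After removing an initial segment of $\Sigma$, we need only keep pairs which occur for infinitely many $j$. For such a pair, $\mathbf a$ and $\mathbf b$ lie in $\Gamma'\otimes\Q$. If $\gamma$ and $c$ are their images in $\Qbar^\times$, then $x\in c\gamma^j\mu$.

We have shown that there are finitely many sequences $P_1,\dots,P_r$ of polynomials with geometric roots such that, for each $j\in\Sigma$, $P(j,X)$ is one of the $P_h(j,X)$. Shrink $\Sigma$ so that its common difference kills the torsion in the group generated by $\Gamma$ and the finitely many numbers $\gamma$. The restrictions of $P,P_1,\dots,P_r$ to $\Sigma$ then lie in $\cA(K'',\Gamma'')[X]$, for some $K''$ and some torsion-free $\Gamma''$. This ring is a domain, and $\prod_h(P-P_h)=0$ in it. Hence $P=P_h$ on $\Sigma$, for some $h$.

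By the last remark of \S\ref{sec_lemmas}, condition (1) holds on a progression contained in $\Sigma$. We conclude by the case already treated.
\end{proof}

\section{Finiteness up to twist}\label{sec_rank}

In this section we define the objects which appear in Theorem \ref{thmB}, and prove a weak form of that theorem (Proposition \ref{prop_twists}). The Frobenius elements at the given primes might all lie outside the identity component of the monodromy group. For this reason we aim at first only for a bound on the semisimple rank, which can be read off from any component.

Fix a number field $F$, a finite set $S$ of finite places of $F$, a number field $E\subset\Qbar$, and an integer $n\ge1$. A \emph{pure system of weight $w$} consists of the following data:
\begin{itemize}
\item For each finite place $v\notin S$, a monic polynomial $P_v\in\cO_E[X]$ of degree $n$, whose roots are $q_v$-Weil numbers of weight $w$.
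\item For each prime $l$ and embedding $\iota:\Qbar\to\Qbar_l$, a continuous semisimple representation $r_\iota:G_F\to\GL_n(\Qbar_l)$, Hodge--Tate at the places above $l$. If $v\notin S$ and $v\nmid l$, we require that $r_\iota$ is unramified at $v$ and that $\det(X-r_\iota(\Frob_v))=\iota P_v$.
\end{itemize}
A \emph{sequence of pure systems} is a collection $\cR_k=((P_{v,k})_v,(r_{k,\iota})_\iota)$, indexed by $k\in\N$, in which the weight $w(k)$ of $\cR_k$ is an affine function of $k$. The data $F,S,E,n$ do not depend on $k$.

\begin{defn}\label{def_interpolated}
Let $p$ be an odd prime lying below no place of $S$. The sequence $(\cR_k)$ is interpolated at $p$ if it satisfies the following conditions:
\begin{enumerate}
\item If $v\notin S$ and $v\nmid p$, then $k\mapsto P_{v,k}\in\cO_E[X]$ satisfies Kummer's congruences at $p$.
\item If $v\mid p$ and $\iota:\Qbar\to\Qbar_p$, then there is $N\ge1$ such that $k\mapsto\iota P_{v,k}$ is refined on each residue class modulo $N$.
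\end{enumerate}
\end{defn}

\begin{example}\label{ex_converse}
Consider the sequence (\ref{eq_example}), where $\cW$ is a pure system over $L$ and $\chi$ takes values in $\cO_E$. We take $S$ to contain all places of ramification. Each coefficient of $P_{v,k}$ is an $\cO_E$-linear combination of sequences $\gamma^k$, where $\gamma\in\cO_E$ is a unit away from the residue characteristic of $v$. If $p$ splits completely in $E$ and $v\nmid p$, then $\gamma^{p-1}\equiv1\bmod p\cO_E$. This gives the first condition. The second holds because $P_{v,k}$ has geometric roots. The sequence is thus interpolated at all but finitely many of the primes which split completely in $E$.
\end{example}

From now until the end of the proof of Theorem \ref{thmB}, we assume that $(\cR_k)$ is interpolated at each prime in a set $\cP$ of positive upper density. Put $n'=n[F:\Q]$. We fix a prime $l\in\cP$ with $l>n'+1$, an embedding $\iota_0:\Qbar\to\Qbar_l$, and set $M=l-1$. We call a finite place $v$ of $F$ \emph{good} if $v\notin S$ and $v\nmid l$. For $v$ good and $0\le i<M$, we write
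\[ P_v^{(i)}(j,X)=P_{v,i+Mj}(X). \]

\begin{lemma}\label{lem_recurrent}
Let $v$ be good and let $0\le i<M$.
\begin{enumerate}
\item There is a ring $\cA=\cA(K,\Gamma)$ such that $P_v^{(i)}$ lies in $\cA[X]$ and has constant term in $\cA^\times$.
\item If $v$ lies above a prime of $\cP$, then $P_v^{(i)}$ has geometric roots.
\end{enumerate}
\end{lemma}
\begin{proof}
Expand the coefficients of $P_{v,k}$ in a $\Z$-basis of $\cO_E$. We obtain finitely many integer sequences. They grow at most exponentially, by purity. They satisfy Kummer's congruences at each prime of $\cP$ not below $v$, and in particular at $l$. Since $\sum_{p\in\cP}(\log p)/p$ diverges, Lemmas \ref{lem_hankel} and \ref{lem_nondegenerate} apply. The restrictions of these sequences to $i+M\N$ therefore lie in a ring $\cA(K,\Gamma)$. We can assume that $K$ contains the Galois closure of $E$.

Then $P_v^{(i)}$ lies in $\cA[X]$, and so do its conjugates under the embeddings $E\to K$. The square of the product of their constant terms is the geometric sequence
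\[ j\mapsto q_v^{\,n[E:\Q]\,w(i+Mj)}. \]
This is a unit of $\cA$, which proves the first part.

Suppose that $v$ lies above $p\in\cP$. The sequence $\iota P_{v,k}$ depends only on $\iota|_E$. By Definition \ref{def_interpolated}(2), there is thus a progression on which $\iota P_v^{(i)}$ is refined for every $\iota$. The second part now follows from Proposition \ref{prop_geometric}(1).
\end{proof}

Since $\cP$ is a set of rational primes, it is convenient to induce to $\Q$. Put $\widetilde r_{k,\iota}=\Ind_{G_F}^{G_\Q}r_{k,\iota}$, a semisimple representation of dimension $n'$. For $p$ outside a finite set which does not depend on $k$, we have
\begin{equation}\label{eq_induced}
\det(X-\widetilde r_{k,\iota}(\Frob_p))=\prod_{v\mid p}\iota P_{v,k}(X^{f_v}),\qquad\text{where }q_v=p^{f_v}.
\end{equation}

\begin{lemma}\label{lem_connected}
There is a finite Galois extension $L/\Q$ containing $F$ such that, for every $\iota$ (of any residue characteristic) and every $J\ge1$, the image of $G_L$ under $\bigoplus_{k<J}\widetilde r_{k,\iota}$ has connected Zariski closure.
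\end{lemma}
\begin{proof}
The function $g\mapsto\det(X-\widetilde r_{k,\iota_0}(g))\bmod l$ on $G_\Q$ is locally constant. It depends only on $k$ modulo $M$, by Kummer's congruences at $l$, (\ref{eq_induced}) and the Chebotarev density theorem. We can therefore choose $L$ so that all of these functions take the value $(X-1)^{n'}$ on $G_L$.

If $g\in G_L$, then every eigenvalue $x$ of every $\widetilde r_{k,\iota_0}(g)$ satisfies
\[ v_l(x-1)\ge1/n'>1/(l-1). \]
These eigenvalues thus generate a torsion-free group. For Frobenius elements of $G_L$ at almost all places, the eigenvalues are algebraic numbers which do not depend on the embedding. The same conclusion therefore holds for these elements with any $\iota$ in place of $\iota_0$.

In characteristic $0$, a matrix whose eigenvalues generate a torsion-free group generates a subgroup with connected Zariski closure. The Frobenius elements in question therefore lie in the identity component. As they are dense in the image of $G_L$, the lemma follows.
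\end{proof}

We fix such a field $L$. We need one fact about disconnected groups.

\begin{lemma}\label{lem_component}
Let $G\subset\prod_{k<J}\GL_{n'}$ be a reductive subgroup over $\Qbar_l$, with at most $m$ connected components. Let $c$ be the morphism which sends an element of $G$ to its $J$ characteristic polynomials. Then for any component $C$ of $G$, the semisimple rank of $G^\circ$ is at most $m\dim\overline{c(C)}$.
\end{lemma}
\begin{proof}
Choose a maximal torus and a Borel subgroup $T\subset B$ of $G^\circ$. All such pairs are conjugate under $G^\circ$, so some $g\in C$ normalizes both $T$ and $B$. There is $1\le m'\le m$ such that $g^{m'}\in G^\circ$, and then $g^{m'}\in T$. Hence $g$ permutes the simple coroots, with orbits of size at most $m$.

The sums over these orbits are linearly independent cocharacters fixed by $g$. They generate a torus $T_0$ which commutes with $g$, and $m\dim T_0$ is at least the semisimple rank. Put $g$ and $T_0$ simultaneously in upper triangular form. For $\tau\in T_0$, the point $c(g\tau)$ determines the diagonal entries of $g\tau$ up to order, and so determines $\tau$ up to finitely many choices. Thus $\dim\overline{c(C)}\ge\dim T_0$.
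\end{proof}

\begin{proposition}\label{prop_twists}
There is a finite extension $L'/L$ such that the irreducible constituents of the representations $r_{k,\iota_0}|_{G_{L'}}$ ($k\in\N$) fall into finitely many classes under twisting by continuous characters.
\end{proposition}
\begin{proof}
Let $G_J$ be the Zariski closure of the image of $G_\Q$ under $\rho_J=\bigoplus_{k<J}\widetilde r_{k,\iota_0}$. It is reductive, and has at most $m=[L:\Q]$ components. We first bound the semisimple rank of $G_J^\circ$, independently of $J$.

If $P(j,X)$ has geometric roots, then so does $P(j,X^f)$. By Lemma \ref{lem_recurrent}(2) and (\ref{eq_induced}), for all but finitely many $p\in\cP$ there are non-zero numbers $c_{i,t},\gamma_{i,t}$ such that
\[ \det(X-\widetilde r_{i+Mj,\iota_0}(\Frob_p))=\prod_{t=1}^{n'}(X-c_{i,t}\gamma_{i,t}^j)\qquad(0\le i<M,\ j\in\N). \]
Thus $c(\rho_J(\Frob_p))$ lies in the image of a morphism with source $\Gm^{2n'M}$, which does not depend on $p$. Let $Z$ be the closure of this image.

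We use the following form of the Chebotarev density theorem, due to Serre (see \cite[Theorem 3]{Raj98}). A closed, conjugation-invariant subset of $G_J$ which contains no connected component contains $\rho_J(\Frob_p)$ only for a set of primes of density $0$. It follows that $c^{-1}(Z)$ contains a component of $G_J$. By Lemma \ref{lem_component}, the semisimple rank of $G_J^\circ$ is at most $2n'Mm$.

The derived groups of the $G_J^\circ$ therefore have bounded dimension. Each surjects onto the previous one, and these maps are isogenies for $J$ beyond some $J_0$. Let $H$ be their common simply connected cover. For $J\ge J_0$, the adjoint group of $G_J^\circ$ is $H^{\mathrm{ad}}$, and the homomorphism $G_L\to H^{\mathrm{ad}}(\Qbar_l)$ given by $\rho_J$ does not depend on $J$. It takes values in the points of $H^{\mathrm{ad}}$ over a finite extension of $\Q_l$. Over that field, $H\to H^{\mathrm{ad}}$ is a local isomorphism of $l$-adic Lie groups. On some open subgroup $G_{L'}$, we can therefore lift to a continuous homomorphism $\varphi:G_{L'}\to H(\Qbar_l)$.

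Now fix $k$, and take $J>\max(k,J_0)$. The image of $G_{L'}$ is Zariski dense in $G_J^\circ$. An irreducible constituent $V$ of $r_{k,\iota_0}|_{G_{L'}}$ is also a constituent of $\widetilde r_{k,\iota_0}|_{G_{L'}}$, so it is an irreducible representation of $G_J^\circ$, hence of $H$. For $g\in G_{L'}$, the element $\rho_J(g)$ differs from the image of $\varphi(g)$ by a central element of $G_J^\circ$. Thus $V$ is a character twist of $V|_H\circ\varphi$. Finally, the semisimple group $H$ has only finitely many irreducible representations of dimension at most $n$.
\end{proof}

\section{Finishing the proofs}\label{sec_end}

It remains to see how the twisting characters depend on $k$. We first use Proposition \ref{prop_twists} to remove the restriction on $v$ in Lemma \ref{lem_recurrent}(2). This gives information on the identity component of the monodromy group, from which we deduce Theorem \ref{thmB}. We then check that it applies to Hida families.

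We use the theorem of Serre and Tate \cite[Ch.~III]{Ser68} that an $l$-adic character of the absolute Galois group of a number field, Hodge--Tate at the places above $l$, is attached to an algebraic Hecke character.

\begin{proposition}\label{prop_all_places}
For every good place $v$ and every $0\le i<M$, the sequence $P_v^{(i)}$ has geometric roots.
\end{proposition}
\begin{proof}
Let $L'$ be as in Proposition \ref{prop_twists}. Choose representatives $V_1,\dots,V_r$ for the twist classes, each of which is itself a constituent of some $r_{k,\iota_0}|_{G_{L'}}$. Any constituent $V$ has the form $V_h\otimes\psi$. The character $\psi$ occurs in $V\otimes V_h^\vee$. It is therefore Hodge--Tate, and unramified above $v$.

Let $v'$ be a place of $L'$ above $v$, and let $\varpi$ generate some positive power of the corresponding prime ideal. Since $\psi$ is attached to an algebraic Hecke character, a positive power of $\psi(\Frob_{v'})$ is the image under $\iota_0$ of a product of integer powers of the conjugates of $\varpi$.

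Let $K'$ be a number field containing these conjugates, and such that $\iota_0K'$ contains the eigenvalues of $\Frob_{v'}$ on $V_1,\dots,V_r$. Then each root of each $P_{v,k}$ has a positive power in $K'$. We conclude by Lemma \ref{lem_recurrent}(1) and Proposition \ref{prop_geometric}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We take $L$ and $M$ as in \S\ref{sec_rank}. Fix $\iota$ and $i$, and put $s_j=r_{i+Mj,\iota}|_{G_L}$. For $J\ge2$, let $G_J$ now denote the Zariski closure of the image of $\bigoplus_{j<J}s_j$. It is reductive, and connected by Lemma \ref{lem_connected}.

Identify the space of characteristic polynomials of invertible $n\times n$ matrices with $\Gm^n/S_n$, and consider the morphism
\[ \Gm^n\times\Gm^n\to(\Gm^n/S_n)^J,\qquad(c,\gamma)\mapsto(c\gamma^j)_{j<J}. \]
Its composite with the projection to the first two factors is finite. So the morphism is itself finite, and its image is closed. By Proposition \ref{prop_all_places}, this image contains the characteristic polynomials of the Frobenius elements at almost all places of $L$. It therefore contains those of every element of $G_J$.

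Let $T_J\subset G_J$ be a maximal torus. Let $\mu_1,\dots,\mu_n$ and $\mu'_1,\dots,\mu'_n$ be the weights of $s_0$ and $s_1$, written multiplicatively. For a permutation $\pi\in S_n$, put $\nu_t=\mu'_{\pi(t)}/\mu_t$. We have just seen that for each point of $T_J$, there is a choice of $\pi$ for which the identities
\begin{equation}\label{eq_weights}
\tr s_j=\sum_{t=1}^n\mu_t\nu_t^j\qquad(j<J)
\end{equation}
hold at that point. Since $T_J$ is irreducible, one choice of $\pi$ works on all of $T_J$.

In particular, all the weights of the $s_j$ ($j<J$) factor through the image of $T_J$ in $G_2$. The kernel of $G_J\to G_2$ thus meets $T_J$ trivially. A closed normal subgroup of a connected reductive group with this property is trivial. Hence $G_J\cong G_2$ for all $J$, and every $s_j$ is an algebraic representation of the single group $G=G_2$. Fix a maximal torus $T\subset G$. Some $\pi$ works for infinitely many $J$, and for this $\pi$ the identity (\ref{eq_weights}) holds on $T$ for all $j\in\N$.

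If $\alpha^\vee$ is a coroot and $\lambda$ is a weight of an $n$-dimensional representation, then $|\langle\lambda,\alpha^\vee\rangle|\le n-1$. Letting $j\to\infty$ in (\ref{eq_weights}), we get $\langle\nu_t,\alpha^\vee\rangle=0$. Each $\nu_t$ therefore extends to a character of $G$. Let $\chi_1,\dots,\chi_s$ be the distinct characters so obtained, and let $A_h$ be the sum of those $\mu_t$ for which $\nu_t=\chi_h$. Then
\[ \tr s_j=\sum_{h=1}^sA_h\chi_h^j. \]
The $\chi_h$ have distinct restrictions to the connected centre $Z^\circ$ of $G$, whose character group is torsion-free. When $j$ is large, the terms $A_h\chi_h^j$ therefore involve disjoint sets of characters of $Z^\circ$, and each is the character of a subrepresentation of $s_j$. It follows that $A_h$ is the character of a representation $W_h$ of $G$. Comparing characters, we obtain $s_j\cong\bigoplus_hW_h\otimes\chi_h^j$ for every $j\in\N$.

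Finally, $\chi_h$ occurs in $s_0^\vee\otimes s_1$. As a character of $G_L$ it is thus Hodge--Tate, and so is attached to an algebraic Hecke character.
\end{proof}

We now return to the setting of Theorem \ref{thmA}. Let $f$ be a cuspidal Hilbert newform of parallel weight $k\ge2$ and level dividing $\frn$. For $v\nmid\frn$, write its Hecke polynomial as
\[ X^2-a_v(f)X+\epsilon_f(v)q_v^{k-1}, \]
where $\epsilon_f$ has finite order. We need three known facts.
\begin{itemize}
\item The roots of this polynomial are $q_v$-Weil numbers of weight $k-1$ (\cite{Shi78} for integrality, \cite{Bla06} for absolute values).
\item The polynomials are those of a compatible system of semisimple representations $r_{f,\iota}$. These are Hodge--Tate, with weights $\{0,k-1\}$ for every embedding of $F$ (see \cite[\S1.2]{NT22}).
\item If $f$ does not have CM, then $r_{f,\iota}$ is irreducible on every open subgroup of $G_F$ (see \cite[\S2]{NT22}).
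\end{itemize}

\begin{defn}\label{def_hida}
Let $p$ be an odd prime which is prime to $\frn$. The sets $\cF_k$ ($k\in\cK$) are the fibres of Hida families at $p$ if, for each $\iota:\Qbar\to\Qbar_p$ and each residue class modulo $p-1$ which meets $\cK$, there are the following data:
\begin{enumerate}
\item A finite torsion-free algebra $\bI$ over $\Lambda=\cO[[T]]$, where $\cO$ is the ring of integers of a finite extension of $\Q_p$ inside $\Qbar_p$.
\item Elements $\mathbf a_v\in\bI$ for $v\nmid\frn p$, $\mathbf u_v\in\bI^\times$ for $v\mid p$, and $\boldsymbol\epsilon_v\in\bI^\times$ for $v\nmid\frn$.
\item For each $k\in\cK$ in the given class, an isomorphism of $\Qbar_p$-algebras
\[ \bI\otimes_{\Lambda,\,T\mapsto(1+p)^k-1}\Qbar_p\cong\prod_{f\in\cF_k}\Qbar_p. \]
In the factor indexed by $f$, it sends $\mathbf a_v$ to $\iota a_v(f)$, $\boldsymbol\epsilon_v$ to $\iota\epsilon_f(v)$, and $\mathbf u_v$ to the unit root of the Hecke polynomial at $v$.
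\end{enumerate}
\end{defn}

These data are provided by any finite union of Hida families \cite{Hid88,Wil88} whose members in weight $k$ are exactly the ordinary $p$-stabilizations of the forms in $\cF_k$.

\begin{proof}[Proof of Theorem \ref{thmA}]
Definition \ref{def_hida}, for any one prime, shows that $\#\cF_k$ is periodic in $k$. After dividing $\cK$ into finitely many progressions, we can assume that it is constant and non-zero. Write $\cK=\{k_0+m\kappa\mid\kappa\in\N\}$, and let $\cR_\kappa$ be the direct sum of the compatible systems attached to the forms in $\cF_{k_0+m\kappa}$. Its polynomials $P_{v,\kappa}$ lie in $\cO_E[X]$, because $\cF_k$ is stable under $\Aut(\bC/E)$. Thus $(\cR_\kappa)$ is a sequence of pure systems, with $S$ the set of places dividing $\frn$.

We check that it is interpolated at each of the given primes $p$. Fix $\iota:\Qbar\to\Qbar_p$ and a class of $\kappa$ modulo $p-1$. On this class we have $k=k_1+m(p-1)j$, with $j\in\N$. Let $\bI$ be the corresponding algebra. It is free after localization at any height one prime of the normal domain $\Lambda$. There is consequently a norm map $\Nm:\bI[X]\to\Lambda[X]$, which commutes with the specializations in Definition \ref{def_hida}(3).

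Suppose that $v\nmid\frn p$. There is an element $\mathbf q_v\in\Lambda$ which specializes to $q_v^{k-1}$ for all $k$ in our class. Then $\iota P_{v,\kappa}$ is the specialization of
\[ \Nm(X^2-\mathbf a_vX+\boldsymbol\epsilon_v\mathbf q_v)\in\Lambda[X]. \]
Lemma \ref{lem_iwasawa}, applied for every $\iota$ and every class, gives Kummer's congruences.

Suppose instead that $v\mid p$, and write $q_v=p^{f_v}$. Then $\iota P_{v,\kappa}$ is the specialization of
\[ \Nm(X-\mathbf u_v)\cdot\Nm(X-q_v^{k-1}\boldsymbol\epsilon_v\mathbf u_v^{-1}). \]
An element of $\Lambda$ specializes to a continuous function of $j\in\Z_p$, and a unit specializes to a function with no zeros. The two factors therefore have rates $0$ and $f_vm(p-1)$. This verifies the second condition of Definition \ref{def_interpolated}.

Let $L$ and $M$ be as in Theorem \ref{thmB}, and suppose that some $f\in\cF_k$ does not have CM. Then $r_{f,\iota}|_{G_L}$ is irreducible, so it is a constituent of one of the summands $W_t\otimes\chi_t^j$. Its twist by $\chi_t$ is a constituent of $W_t\otimes\chi_t^{j+1}$. There is thus a form $f'\in\cF_{k+mM}$ such that
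\[ r_{f,\iota}|_{G_L}\otimes\chi_t\cong r_{f',\iota}|_{G_L}. \]
We now compare Hodge--Tate weights, as in \cite[Lemma 2.2]{NT22}. The two weights differ by $k-1$ on the left, and by $k+mM-1$ on the right. This contradiction proves the theorem.
\end{proof}

\end{document}
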